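\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Unlikely intersections for $p$-adic power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\mathbb Q_p$, and $D$ the open unit disc in $\overline K$. We study preperiodic points of power series over the integers of $K$ whose reduction is purely inseparable. We characterize the curves in $D\times D$, defined by a bounded power series, that contain infinitely many preperiodic points of a pair of such series. This solves the dynamical Manin--Mumford problem in this setting and answers two questions of Berger. In particular, two such series with non-zero linear terms have infinitely many common preperiodic points if and only if they commute.
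\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\mathbb Q_p$ with ring of integers $\OO$ and uniformizer $\varpi$, and let $D=\{a\in\overline K : |a|<1\}$. We say that $f\in x\OO[[x]]$ is of \emph{Frobenius type} if
$$f\equiv\theta(x^{q})\pmod \varpi,$$
where $q=q_f>1$ is a power of $p$ and $\theta\in x\OO[[x]]$ is invertible under composition. Examples are the polynomials congruent to $x^q$ that fix the origin, and the multiplication by $p$ in a formal group of finite height. By a theorem of Lubin (\cite{lub}, Corollary 6.2.1 and Theorem 6.3), so is every non-invertible series with non-zero reduction that commutes with an invertible series of infinite order.

Such a series maps $D$ onto itself with degree $q$, and all its orbits converge to the origin. Its set of preperiodic points is therefore
$$\Lambda_f=\{a\in D : f^{\circ n}(a)=0 \text{ for some } n\geq 1\}.$$
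This set is infinite if $\ord f<q_f$, and equals $\{0\}$ otherwise. We denote by $\FF$ the set of series of Frobenius type with $\ord f<q_f$.

Two complex rational functions of degree at least two with infinitely many common preperiodic points have the same preperiodic points (Baker and DeMarco, \cite{bd}). More generally, Ghioca, Nguyen and Ye (\cite{gny}) studied the curves in $\mathbb P^1\times \mathbb P^1$ containing infinitely many preperiodic points of a pair of rational functions, which is a case of the dynamical Manin--Mumford problem. These results rely on heights and equidistribution, and do not apply to power series. The same is true of the results of Xie (\cite{xie}) on lifts of Frobenius, which concern algebraic varieties.

For power series, statements of this kind are known for formal groups (see \cite{ber}, \cite{ser1}, \cite{ser2}). In particular, Berger (\cite{ber}) proved that two formal groups over $\OO$ with infinitely many common torsion points coincide. He asked whether a series sending infinitely many torsion points of one formal group to torsion points of another is a homomorphism (\cite{ber}, \S 4.3). He also asked to what extent a commuting family of series is determined by its preperiodic points (\cite{ber}, \S 4.4). The second question was taken up in \cite{ss}. Berger's proof uses a Galois automorphism acting on all preperiodic points as an invertible power series, and the families in his question contain an invertible series of infinite order. In this paper, we need neither a group law nor an invertible series.

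Let us recall the two classical normal forms. If $\ord f=1$, there is a unique series $L_f=x+\dots$, the \emph{logarithm}, such that $L_f\circ f=f'(0)L_f$. It converges on $D$, its set of zeros is $\Lambda_f$, and two elements of $\FF$ of order one commute exactly when their logarithms are equal (\cite{lub}, \S\S 1--2). If $\ord f=\nu\geq 2$, there is a \emph{B\"ottcher function} $\beta_f\in\overline K[[x]]$ of order one such that $f\circ\beta_f=\beta_f\circ x^\nu$. Our first result is the following.

\begin{theorem}\label{t1}
For $f,g\in\FF$ the following conditions are equivalent.
\begin{enumerate}
\item The set $\Lambda_f\cap\Lambda_g$ is infinite.
\item $\Lambda_f=\Lambda_g$.
\item For every $k\geq 1$ there are $m\geq 1$ and $X,Y\in x\OO[[x]]$ such that $g^{\circ m}=X\circ f^{\circ k}$ and $f^{\circ m}=Y\circ g^{\circ k}$.
\item Either $f$ and $g$ have order one and commute, or they both have order at least two and $\beta_f=\beta_g\circ cx$ for some $c\in\overline K^*$.
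\end{enumerate}
\end{theorem}

It is well known that commuting series have the same preperiodic points (\cite{lub}, \cite{li}). Theorem \ref{t1} provides a strong converse.

Our main result replaces the diagonal of $D\times D$ by an arbitrary curve. By a \emph{curve} we mean the set of zeros in $D\times D$ of a series $R\in\OO[[x,y]]$ that has non-zero reduction and is irreducible over the integers of every finite extension of $K$. We exclude the lines $x=a$ and $y=b$. After a finite extension of $K$, the zero set of any non-zero bounded series is a finite union of curves and such lines. To $f\in\FF$ of order $\nu$ we attach the meromorphic differential form
\begin{equation}\label{om}
\omega_f=\lim_{n\to\infty}\frac{1}{\nu^{n}}\,\frac{\dd f^{\circ n}}{f^{\circ n}}
\end{equation}
on $D$. It is the logarithmic differential of $L_f$ if $\nu=1$, and it extends the logarithmic differential of the inverse of $\beta_f$ if $\nu\geq2$.

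\begin{theorem}\label{t2}
For $f,g\in\FF$ and a curve $C$ the following conditions are equivalent.
\begin{enumerate}
\item $C$ contains infinitely many points of $\Lambda_f\times\Lambda_g$.
\item For every $(a,b)\in C$, we have $a\in\Lambda_f$ if and only if $b\in\Lambda_g$.
\item $\omega_g(y)=s\,\omega_f(x)$ on $C$ for some positive rational number $s$.
\end{enumerate}
If these conditions hold and one of $f,g$ has order one, then so does the other, and there are integers $r,t\geq 1$ and $c\in\overline K^*$ such that
\begin{equation}\label{rel}
L_g(y)^{r}=c\,L_f(x)^{t}\quad\text{on } C.
\end{equation}
\end{theorem}

As in the global situation (\cite{gtz}), such a curve need not be preperiodic. An example is the diagonal, when $f$ and $g$ are the multiplications by $p$ and $p+p^2$ in a formal group of finite height. For series of order one, we determine exactly when this happens.

\begin{theorem}\label{t3}
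Let $f,g\in\FF$ have order one, and let $C$ be a curve containing infinitely many points of $\Lambda_f\times\Lambda_g$. Then $C$ is preperiodic under $(f^{\circ i},g^{\circ j})$ for some $i,j\geq1$ if and only if $f'(0)$ and $g'(0)$ are multiplicatively dependent. If they are independent, then each of $f,g$ commutes with an invertible series of infinite order defined over the integers of a finite extension of $K$.
\end{theorem}

Thus, the only exceptions are the series to which Lubin's conjecture attaches a formal group (see \cite{lub}, and \cite{deb} for the height one case). We do not use this conjecture. As an application, we answer both questions of Berger. A \emph{stable system of finite height} is a maximal commuting family in $x\OO[[x]]$ that contains an invertible series of infinite order and a non-invertible series of order one with non-zero reduction. Its preperiodic points are those of the latter series.

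\begin{corollary}\label{cor}
\emph{(a)} Two stable systems of finite height with infinitely many common preperiodic points coincide.

\emph{(b)} Let $F,G$ be formal groups of finite height over $\OO$. If $h\in x\OO[[x]]$ sends infinitely many torsion points of $F$ to torsion points of $G$, then $h$ is a homomorphism from $F$ to $G$.
\end{corollary}

Our method comes from the paper \cite{pak} of Pakovich on formal power series of order at least two. He attaches to a series $A$ its transition group $G_A=\{\varphi : A\circ\varphi=A\}$. He shows that $B=X\circ A$ is solvable exactly when $G_A\subseteq G_B$, and that the groups $G_{A^{\circ k}}$ together determine the B\"ottcher function up to a scaling. On the whole disc we use the fibres of $f^{\circ k}$, which we call transition classes, in place of the orbits of these groups. The new observation is that the transition classes can be recovered from any infinite set of preperiodic points. Indeed, almost every point of $\Lambda_f$ is Galois conjugate to all points of its class, and the class is so small that a fixed iterate of $g$ collapses it whenever it lies in $\Lambda_g$. The use of nearby Galois conjugates to produce symmetries of a subvariety is familiar from Boxall's work on torsion points (\cite{box}).

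We do not treat series whose reduction is not purely inseparable, or subvarieties of higher dimension. For series of order at least two, we do not decide whether the curves in Theorem \ref{t2} are preperiodic.

The paper is organized as follows. The second section collects facts about logarithms and B\"ottcher functions. In the third section, we study transition classes of preperiodic points, and in the fourth we prove Theorem \ref{t1}. The fifth section contains the proof of Theorem \ref{t2}, and the sixth the proofs of Theorem \ref{t3} and Corollary \ref{cor}.

\section{Logarithms and B\"ottcher functions}

\subsection{Lemmata about series of Frobenius type}
We normalize the valuation $v$ of $\overline K$ by $v(\varpi)=1$, and we use the Weierstrass preparation and division theorems freely. In particular, a non-zero $h\in\OO[[x]]$ has finitely many zeros in $D$, and $|h(a)|$ tends to the maximum of the absolute values of the coefficients of $h$ as $|a|\to1$. Throughout this section, $f\in\FF$, $q=q_f$ and $\nu=\ord f$.

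\begin{lemma}
For $a,b\in D$ and $n\geq1$,
\begin{align}
v\big(f^{\circ n}(a)-f^{\circ n}(b)\big)&\geq\min\{q^nv(a-b),\ 1+v(a-b)\},\label{up}\\
q^nv(a-b)&\geq\min\{v\big(f^{\circ n}(a)-f^{\circ n}(b)\big),\ 1\}.\label{down}
\end{align}
\end{lemma}

\begin{proof}
The iterate $f^{\circ n}$ is of Frobenius type with $q^n$ in place of $q$, so we may take $n=1$. Write $f=\theta(x^q)+\varpi f_1$. The series $\theta$ preserves distances, $f_1$ does not increase them, and $a^q-b^q-(a-b)^q$ is divisible by $p(a-b)$. Hence
$$f(a)-f(b)=\varepsilon(a-b)^q+\varepsilon'\varpi(a-b),\qquad |\varepsilon|=1,\quad|\varepsilon'|\leq1,$$
which gives both inequalities.
\end{proof}

Repeated use of \eqref{up} shows that $f$ is \emph{uniformly contracting}: for all $\delta,\delta'>0$ there is $j$ such that $v(a-b)\geq\delta$ implies $v(f^{\circ j}(a)-f^{\circ j}(b))\geq\delta'$.

We fix a closed disc $D_0\subseteq\{a : v(a)\geq 1\}$ around the origin in which $f$ has no other zero. Then $f(D_0)\subseteq D_0$, and $f$ takes each value at most $\nu$ times in $D_0$, counting multiplicities. If $\nu=1$, we shrink $D_0$ so that $L_f$ maps it isometrically onto itself.

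\begin{lemma}\label{val}
Let $\rho<1$. The disc $|x|\leq\rho$ contains finitely many points of $\Lambda_f$. Moreover, there is a constant $c$ such that, for all $n$, every fibre of $f^{\circ n}$ has at most $c\,\nu^n$ points in this disc.
\end{lemma}

\begin{proof}
Some iterate $f^{\circ j}$ maps the disc into $D_0$, and $D_0\cap\Lambda_f=\{0\}$. This proves the first statement, and the second one with $c=q^j$.
\end{proof}

\subsection{The form $\omega_f$}
Let $\HH$ be the ring of series in $K[[x]]$ converging on $D$, and $\MM$ the field of meromorphic functions on $D$ defined over $K$. We set
$$\HH_k=\{H\circ f^{\circ k} : H\in\HH\},\qquad \MM_k=\{H\circ f^{\circ k} : H\in\MM\}.$$

\begin{lemma}\label{form}
The limit \eqref{om} exists and satisfies $f^*\omega_f=\nu\omega_f$. The set of its poles is $\Lambda_f$, and these poles are simple with positive rational residues. At the origin $\omega_f=\dd B/B$, where $B=L_f$ if $\nu=1$, and $B$ is the compositional inverse of $\beta_f$ if $\nu\geq2$.
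\end{lemma}

\begin{proof}
Let $\omega_n$ be the $n$th term in \eqref{om}, and write $f=x^\nu U$. Then
$$\omega_{n+1}-\omega_n=\nu^{-n-1}(f^{\circ n})^*(\dd U/U),$$
and $\dd U/U$ is holomorphic on $D_0$. On a closed subdisc of $D$ the norms of $f^{\circ n}$ tend to zero, and they do so doubly exponentially if $\nu\geq2$. Hence the limit exists, and $\omega_f-\omega_n$ is holomorphic on this subdisc for large $n$. This gives the statement about poles, and $f^*\omega_n=\nu\omega_{n+1}$ gives the functional equation.

The difference $\omega_f-\dd B/B$ is a formal form without a pole satisfying the same equation. Comparing the terms of lowest order shows that it is zero.
\end{proof}

\begin{lemma}\label{inv}
If $\nu\geq2$, then $\bigcap_k\MM_k=K$. If $\nu=1$, then every element of $\bigcap_k\HH_k$ has the form $E\circ L_f$ with $E\in K[[x]]$ entire.
\end{lemma}

\begin{proof}
A non-constant element of $\MM_k$ has local degree at least $\nu^k$ at the origin, which proves the first statement. For the second, write $H\in\bigcap_k\HH_k$ formally as $E\circ L_f$. If $H=H_k\circ f^{\circ k}$, then $H_k=E(f'(0)^{-k}L_f)$. Thus $E(f'(0)^{-k}x)$ converges on $D_0$ for every $k$.
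\end{proof}

\begin{lemma}\label{simple}
Let $\nu=1$ and $z_0\in\overline K^*$. Then there are infinitely many $a\in D$ such that $L_f(a)=z_0$ and $L_f'(a)\neq0$.
\end{lemma}

\begin{proof}
Set $\kappa=f'(0)$. For large $n$ there is $a_n\in D_0$ with $L_f(a_n)=\kappa^nz_0$. As $q\geq2$, the point $a_n$ has an $f$-preimage $b_n\notin D_0$. Take $a$ with $f^{\circ(n-1)}(a)=b_n$. Then $L_f(a)=z_0$, and different $n$ give different points, since $n$ is the time at which the orbit of $a$ enters $D_0$.

We have $\kappa^nL_f'(a)=L_f'(a_n)(f^{\circ n})'(a)$. So if $L_f'(a)=0$, then $f^{\circ i}(a)$ is a critical point $\gamma$ of $f$ for some $i<n$. There are finitely many critical points, and the equality $L_f(\gamma)=\kappa^iz_0$ determines $i$ from $\gamma$. Hence $i$ is bounded independently of $n$. For large $n$ this contradicts $f^{\circ(n-1-i)}(\gamma)=b_n\notin D_0$.
\end{proof}

\section{Transition classes}

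For $f\in\FF$, $a\in D$ and $k\geq1$, the \emph{transition class} of $a$ of level $k$ is
$$[a]_k=\{a'\in D : f^{\circ k}(a')=f^{\circ k}(a)\}.$$
By \eqref{down}, with $q=q_f$,
\begin{equation}\label{diam}
v(a'-a)\geq q^{-k}\quad\text{for all } a'\in[a]_k.
\end{equation}
The next lemma rests on the Newton polygon argument used to prove eventual stability (cf. \cite{jl}).

\begin{lemma}\label{gal}
Let $f\in\FF$ and $k\geq1$. For all but finitely many $\alpha\in\Lambda_f$, the class $[\alpha]_k$ consists of $q^k$ distinct points, all conjugate to $\alpha$ over $K$.
\end{lemma}

\begin{proof}
For $n\geq 1$, let $S_n$ be the finite set of points that reach the origin after exactly $n$ steps. Then $S_{n+1}=f^{-1}(S_n)$. For $b\neq0$, the valuations of the roots of $f(x)-b$, counted with multiplicity, add up to $v(b)$. Hence $\sum_{\alpha\in S_n}v(\alpha)$ does not increase with $n$. Each Galois orbit contributes a positive integer to this sum, so the number of orbits in $S_n$ is bounded.

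On the other hand, $f$ maps the set of orbits in $S_{n+1}$ onto the set of orbits in $S_n$. Therefore this map is a bijection for all $n\geq n_0$, for some $n_0$. We may also assume that $S_n$ contains no critical point of $f$ for $n\geq n_0$. Then the conclusion holds for $\alpha\in S_n$ with $n\geq n_0+k$.
\end{proof}

\begin{lemma}\label{coll}
Let $g\in\FF$ and $\delta>0$. There is $j$ such that $g^{\circ j}(\beta)=g^{\circ j}(\beta')$ whenever $\beta,\beta'\in\Lambda_g$ and $v(\beta-\beta')\geq\delta$.
\end{lemma}

\begin{proof}
Since $g$ is uniformly contracting, it is enough to bound from below the distance between distinct points of $\Lambda_g$. Two such points are eventually identified by $g$, which does not increase distances. So we need only consider distinct $b,b'\in\Lambda_g$ with $g(b)=g(b')$. The Taylor expansion at $b$ gives $|b-b'|\geq|g'(b)|$. By Lemma \ref{val}, $|g'|$ is bounded below on $\Lambda_g$ outside the finite set of critical points. The critical points account for finitely many pairs $b,b'$.
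\end{proof}

\section{The equation $B=X\circ A$ and common preperiodic points}

The second part of the following lemma is an integral version of the criterion $G_A\subseteq G_B$ from \cite{pak}, Theorem 1.2. By a Weierstrass polynomial in $y$ we mean a monic polynomial over $\OO[[x]]$ whose other coefficients lie in the ideal $(\varpi,x)$.

\begin{lemma}\label{fac}
Let $T$ be an irreducible Weierstrass polynomial in $y$, and $B\in\OO[[y]]$. If $B$ is constant on the set of roots of $T(a,y)$ for infinitely many $a\in D$, then $B(y)\equiv X(x)\pmod T$ for some $X\in\OO[[x]]$.

In particular, if $A\in x\OO[[x]]$ has non-zero reduction and $B$ is constant on infinitely many fibres of $A$, then $B=X\circ A$ for some $X\in\OO[[x]]$.
\end{lemma}

\begin{proof}
Write $B(y)\equiv\sum_{i<\deg T}X_i(x)y^i\pmod T$. The discriminant of $T$ is non-zero, so for all but finitely many $a$ the roots of $T(a,y)$ are distinct. Hence each $X_i$ with $i\geq1$ has infinitely many zeros, and therefore vanishes. For the second statement, take for $T$ the Weierstrass polynomial of $A(y)-x$.
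\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
$(1)\Rightarrow(3)$. Fix $k$. By Lemma \ref{gal}, for all but finitely many $\alpha\in\Lambda_f\cap\Lambda_g$ the class $[\alpha]_k$ consists of conjugates of $\alpha$, and so lies in $\Lambda_g$. By \eqref{diam} and Lemma \ref{coll}, there is $m$ such that $g^{\circ m}$ is constant on all these classes. Lemma \ref{fac} gives $g^{\circ m}=X\circ f^{\circ k}$, and clearly $X(0)=0$. The second equation follows by symmetry, after increasing $m$.

$(3)\Rightarrow(4)$. The equations show that $f'(0)=0$ if and only if $g'(0)=0$. Suppose both derivatives vanish. Then the equation $X\circ f^{\circ k}=Y\circ g^{\circ l}$ has a solution in non-zero series without constant term for all $k,l\geq1$. By \cite{pak}, Theorem 1.6, this is equivalent to $\beta_f=\beta_g\circ cx$.

Suppose now that both orders equal one. Then
$$L_g=g'(0)^{-m}L_g\circ X\circ f^{\circ k}\in\HH_k$$
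for every $k$, so $L_g=E\circ L_f$ with $E$ entire, by Lemma \ref{inv}. By symmetry, the compositional inverse of $E$ is entire too. Thus $E$ has a single zero, which is simple, and its Newton polygon shows that $E$ is linear. Hence $L_f=L_g$, and $f$ commutes with $g$.

$(4)\Rightarrow(2)$. By Lemma \ref{form}, the forms $\omega_f$ and $\omega_g$ agree at the origin. So they are equal and have the same poles.

$(2)\Rightarrow(1)$ holds because $\Lambda_f$ is infinite.
\end{proof}

\section{Curves with infinitely many preperiodic points}

\subsection{Images of a curve}
Let $C$ be a curve with equation $R=\sum_ir_i(x)y^i$. The ideal generated by the $r_i$ is generated by $r_0,\dots,r_N$ for some $N\geq 1$, and the $r_i$ have no common zero in $D$. So for every $a\in D$,
\begin{equation}\label{prep}
R(a,y)=c_a\,U_a(y)\prod_{i=1}^{N_a}(y-b_i),\qquad N_a\leq N,
\end{equation}
where $b_i\in D$, the series $U_a$ is an integral unit, and $|c_a|=\max_i|r_i(a)|>0$. As $R$ has non-zero reduction, $|c_a|\to1$ when $|a|\to1$. We increase $N$ so that the same holds with $x$ and $y$ interchanged. In particular, every horizontal or vertical line meets $C$ in at most $N$ points.

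Replacing $f$ and $g$ by iterates does not change $\Lambda_f,\omega_f,L_f$ or $\Lambda_g,\omega_g,L_g$. So in this section we assume that $q_f=q_g=q$. Let
$$\Phi_k=(f^{\circ k},g^{\circ k}),\qquad C_k=\Phi_k(C).$$
The domain $\mathcal A=\OO[[x,y]]/(R)$ is finite over its subring $\mathcal A_k=\OO[[f^{\circ k}(x),g^{\circ k}(y)]]$. Hence $C_k$ is a curve with ring $\mathcal A_k$. Let $\delta_k$ be the degree of the corresponding extension of fraction fields. The rings $\mathcal A[1/p]$ and $\mathcal A_k[1/p]$ are one-dimensional and of characteristic zero, so all but finitely many fibres of $C\to C_k$ have exactly $\delta_k$ points.

For the rest of this subsection, we assume that $C$ contains infinitely many points of $\Lambda_f\times\Lambda_g$.

\begin{proposition}\label{deg}
There is $N_1$ such that $\delta_k\geq q^k/N_1$ for all $k$.
\end{proposition}

\begin{proof}
Fix $k$. The first coordinates of the points of $C\cap(\Lambda_f\times\Lambda_g)$ form an infinite set. By Lemma \ref{val}, for all but finitely many of these points $(\alpha,\beta)$ we have $v(c_\alpha)\leq q^{-k}/2$, and the conclusion of Lemma \ref{gal} holds for $\alpha$.

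For each of the $q^k$ points $\alpha'\in[\alpha]_k$, choose $\sigma\in\mathrm{Gal}(\overline K/K)$ with $\sigma\alpha=\alpha'$, and set $\beta'=\sigma\beta$. Then $(\alpha',\beta')\in C$ and $\beta'\in\Lambda_g$. By \eqref{diam},
$$v(R(\alpha,\beta'))=v\big(R(\alpha,\beta')-R(\alpha',\beta')\big)\geq q^{-k}.$$
So by \eqref{prep} there is a root $b_i$ of $R(\alpha,y)$ with $v(\beta'-b_i)\geq q^{-k}/(2N)$. At least $q^k/N$ of the points $(\alpha',\beta')$ correspond to the same root. For two such points, \eqref{up} gives
$$v\big(g^{\circ k}(\beta')-g^{\circ k}(\beta'')\big)\geq 1/(2N).$$
Let $j$ be given by Lemma \ref{coll} for $\delta=1/(2N)$; it does not depend on $k$. Then $g^{\circ(k+j)}$ is constant on these $\beta'$, so $g^{\circ k}$ takes at most $q^j$ values on them. Thus some fibre of $C\to C_k$ over a point with first coordinate $f^{\circ k}(\alpha)$ has at least $q^k/(Nq^j)$ points. We obtain infinitely many such fibres, and the proposition follows with $N_1=Nq^j$.
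\end{proof}

\begin{proposition}\label{fin}
There is $M$ such that $C$ and all the curves $C_k$ are finite of degree at most $M$ over each of the two coordinate discs.
\end{proposition}

\begin{proof}
We first show that the reduction of $R$ is not divisible by $x$. Suppose it is. Then $R=x^eR_1+\varpi R_2$ with $e\geq1$ and $R_1(0,y)\not\equiv0\pmod\varpi$, so that $|R_1(0,b)|\to1$ as $|b|\to1$. If $(a,b)\in C$ and $|a|<|R_1(0,b)|$, then $|a|^e|R_1(0,b)|\leq|\varpi|$. Set $\rho=|\varpi|^{1/(2e)}$. It follows that for every $\rho'<1$,
\begin{equation}\label{gap}
(a,b)\in C,\quad |a|\leq\rho',\quad |b|\text{ close enough to }1\quad\Longrightarrow\quad|a|\leq\rho.
\end{equation}

Fix $k$, and take $b$ with $|b|$ close to $1$. Since $v(R(0,b))\geq1$, the analogue of \eqref{prep} for $R(x,b)$ provides a point $(a,b)\in C$ with $v(a)\geq1/(2N)$. By \eqref{diam}, any point $(a',b')\in C$ with the same image under $\Phi_k$ satisfies
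$$v(a')\geq\min\{1/(2N),q^{-k}\},\qquad |b'|=|b|.$$
So $|a'|\leq\rho$ by \eqref{gap}. By Lemma \ref{val}, this fibre has at most $Nc\,(\ord f)^k$ points, where $c$ does not depend on $k$. There are infinitely many such fibres, so $\delta_k\leq Nc\,(\ord f)^k$. As $\ord f<q$, this contradicts Proposition \ref{deg} for large $k$.

Thus $R$ is a unit times a Weierstrass polynomial in $y$ of degree at most $N$. Then $\mathcal A$ has rank at most $Nq^k$ over $\OO[[f^{\circ k}(x)]]$, and $\mathcal A_k$ has rank at most $Nq^k/\delta_k\leq NN_1$ over the same ring. The same argument applies to the second coordinate.
\end{proof}

The Weierstrass equations show that, on $C$ and on every $C_k$,
\begin{equation}\label{comp}
v(b)\geq\min\{v(a),1\}/M,\qquad v(a)\geq\min\{v(b),1\}/M .
\end{equation}

An irreducible Weierstrass polynomial remains irreducible over $\MM$. Indeed, the coefficients of a monic factor are integral over $\OO[[x]]$, so they have no poles, are bounded by one, and lie in $\OO[[x]]$. Taking $R$ to be a Weierstrass polynomial in $y$, we see that $\MM(C)=\MM[y]/(R)$ is a field. It is the field of meromorphic functions on $C$, and its subring $\HH[y]/(R)$ contains $H(y)$ for all $H\in\HH$. Since $R$ stays irreducible over finite extensions of $K$, the field $K$ is algebraically closed in $\MM(C)$. We regard $\MM(C_k)$ as a subfield of $\MM(C)$ by means of $\Phi_k$. It is an extension of $\MM_k$ of degree at most $M$.

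\begin{lemma}\label{stab}
If $\psi\in\bigcap_k\MM(C_k)$, then the minimal polynomial of $\psi$ over $\MM_k$ is the same for all large $k$.
\end{lemma}

\begin{proof}
The fields $\MM_k$ decrease, so each of these polynomials divides the next one. Their degrees are at most $M$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
The implication $(3)\Rightarrow(2)$ follows by comparing poles on the local branches of $C$, using Lemma \ref{form}.

For $(2)\Rightarrow(1)$, we may assume by symmetry that the reduction of $R$ is not a unit times a power of $x$. Then for all $a$ with $|a|$ close to $1$ we have $|R(a,0)|<|c_a|$, so that $R(a,y)$ has a root. It remains to take $a\in\Lambda_f$.

Assume now that (1) holds. We prove (3) and the last statement of the theorem.

\smallskip
\emph{The case $\ord f\geq2$.} Consider the non-zero function $\psi=\omega_g(y)/\omega_f(x)$ in $\MM(C)$. By the functional equations of Lemma \ref{form}, it is a constant multiple of the pullback of the analogous function on $C_k$. So $\psi\in\MM(C_k)$ for all $k$. By Lemmas \ref{stab} and \ref{inv}, $\psi$ is algebraic over $K$, and hence constant. Comparing residues at a point of $C\cap(\Lambda_f\times\Lambda_g)$, we see that this constant is a positive rational number.

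If $g$ had order one, the same argument would apply to
$$L_g(y)=g'(0)^{-k}L_g(g^{\circ k}(y))\in\MM(C_k)$$
and would show that $L_g(y)$ is constant on $C$, which is false. So $\ord g\geq2$. The case $\ord g\geq 2$ is symmetric.

\smallskip
\emph{The case $\ord f=\ord g=1$.} It is enough to prove \eqref{rel}. Set
$$z=L_f(x),\qquad w=L_g(y).$$
The function $w$ lies in $\MM(C_k)$ and is integral over $\HH_k$ for every $k$. By Lemmas \ref{stab} and \ref{inv}, for large $k$ its minimal polynomial over $\MM_k$ has the form $P(z,W)$, where $P(Z,W)$ is monic in $W$ and its coefficients are entire functions of $Z$.

A relation of the form \eqref{rel} on some $C_k$ implies one on $C$. Replacing $C$ by a suitable $C_k$, we may therefore assume that $P(z,W)$ is the minimal polynomial of $w$ over $\MM$, and that the symmetric statement holds for $z$. Then for each $a\in D$ the roots of $P(L_f(a),W)$ are the numbers $L_g(b)$ with $(a,b)\in C$.

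We claim that $P$ is a polynomial in $Z$. Take a disc $D_0$ that serves for both $f$ and $g$, and let $z_0\in\overline K$ satisfy $f'(0)^nz_0\in D_0$. There is $a\in D$ with $L_f(a)=z_0$ and $f^{\circ n}(a)\in D_0$, and $v(a)\geq q^{-n}$ by \eqref{down}. If $(a,b)\in C$, then $v(b)\geq q^{-n}/M$ by \eqref{comp}, so $v(g^{\circ n}(b))\geq 1/M$ by \eqref{up}. Hence $g^{\circ(n+n_0)}(b)\in D_0$ for some $n_0$ independent of $n$, and
$$|L_g(b)|\leq|g'(0)|^{-n-n_0}.$$
So the coefficients of $P$ are entire functions of polynomial growth, which proves the claim.

The polynomial $P$ is absolutely irreducible, since $K$ is algebraically closed in $\MM(C)$. Let $V$ be the normalization of the affine curve $P=0$ over $\overline K$. The map $z:V\to\mathbb A^1$ is finite, and by symmetry so is $w:V\to\mathbb A^1$.

Let $z_0\neq0$. By Lemma \ref{simple}, there is $a\in D$ such that $L_f(a)=z_0$, $L_f'(a)\neq0$, and the discriminant of $R$ does not vanish at $a$. All roots of $R(x,\cdot)$ are then power series in $x-a$. Hence all roots of $P(Z,\cdot)$ are power series in $Z-z_0$. Thus $z:V\to\mathbb A^1$ is unramified outside the origin. By the Riemann--Hurwitz formula, $V$ is an affine line with a coordinate $\zeta$ such that $z=\zeta^r$ for some $r\geq 1$. By symmetry, $w$ is also a power of a coordinate on $V$, that is,
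$$w=(c_1\zeta+c_2)^t,\qquad c_1\neq0,\quad t\geq 1.$$
Finally, a point of $C\cap(\Lambda_f\times\Lambda_g)$ gives a point of $V$ at which $z=w=0$. So $c_2=0$, and \eqref{rel} follows. \qed

\section{Preperiodic curves and applications}

\begin{proof}[Proof of Theorem \ref{t3}]
Set $\kappa_f=f'(0)$ and $\kappa_g=g'(0)$. By Theorem \ref{t2}, relation \eqref{rel} holds on $C$. On the image of $C$ under $(f^{\circ i},g^{\circ j})$ it holds with $c$ replaced by $c\,\kappa_g^{jr}\kappa_f^{-it}$. So if $C$ is preperiodic under this map, then $\kappa_f$ and $\kappa_g$ are multiplicatively dependent.

Conversely, if they are dependent, we can choose $i,j\geq 1$ with $\kappa_g^{jr}=\kappa_f^{it}$. Then all forward images of $C$ under $(f^{\circ i},g^{\circ j})$ satisfy \eqref{rel} with the same $c$, and all but finitely many of them pass through $(0,0)$. Equation \eqref{rel} has finitely many local branches at this point, and distinct curves have finite intersection. Hence $C$ is preperiodic.

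Suppose now that $\kappa_f$ and $\kappa_g$ are independent. By symmetry, it is enough to construct an invertible series of infinite order commuting with $f$. A series commuting with an iterate of $f$ commutes with $f$, since the logarithms agree, so we may assume that $q_f=q_g=q$. Enlarge $K$ so that it contains the $t$th roots of unity and an element $\lambda$ with $\lambda^t=\kappa_g^r\kappa_f^{-t}$. Then $\lambda$ is not a root of unity, and $L_g(y)^r=c\lambda^{nt}L_f(x)^t$ on $C_n$.

Consider the pairs $(a,a')$ such that $(a,b)\in C_n$ and $(a',b)\in C$ for some $b$. By Proposition \ref{fin}, they form the zero set of a Weierstrass polynomial in $x'$ over $\OO[[x]]$ of degree at most $M^2$, namely the norm from $C_n$ of the equation of $C$. Let $T_n(x,x')$ be an irreducible factor of this polynomial. On its zero set we have $L_f(x')^t=\lambda^{nt}L_f(x)^t$. As $T_n$ is irreducible over $\MM$, it follows that
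\begin{equation}\label{lam}
L_f(x')=\lambda_nL_f(x)\quad\text{on } T_n=0,\qquad\text{where }\lambda_n^t=\lambda^{nt}.
\end{equation}

The roots of $T_n(0,x')$ lie in $\Lambda_f$ and have valuation at least $1/M^2$. By Lemma \ref{val}, they are mapped to the origin by $f^{\circ k}$ for some $k$ independent of $n$. Hence, if $a$ is close to $0$ and $T_n(a,a')=0$, then $f^{\circ k}(a')\in D_0$. Since $L_f$ is injective on $D_0$, equality \eqref{lam} shows that $f^{\circ k}(a')$ depends on $a$ only. By Lemma \ref{fac}, $f^{\circ k}(x')\equiv h_n(x)\pmod{T_n}$ for some $h_n\in x\OO[[x]]$, and
\begin{equation}\label{hn}
L_f\circ h_n=\kappa_f^k\lambda_nL_f.
\end{equation}
The function $L_f$ has infinitely many zeros and so is unbounded on $D$. Hence $h_n$ has non-zero reduction.

Let $a$ be a zero of $h_n$, and $a'$ a root of $T_n(a,x')$. Then $a\in\Lambda_f$ by \eqref{hn}. Moreover, $f^{\circ k}(a')=0$, so $v(a')\geq q^{-k}$ by \eqref{down}, and $v(a)\geq q^{-k}/M^2$ by \eqref{comp}. Thus the zeros of all the series $h_n$ lie in one finite set, and there are $n\neq m$ such that $h_n$ and $h_m$ have the same zeros.

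For $b$ close to $0$, the fibre $h_n^{-1}(b)$ lies close to these zeros, so $h_m$ maps it into $D_0$. By \eqref{hn}, $h_m$ is constant on this fibre. Lemma \ref{fac} gives $h_m=u\circ h_n$ with $u\in x\OO[[x]]$. Interchanging $n$ and $m$, we see that $u$ is invertible. Finally,
$$L_f\circ u=(\lambda_m/\lambda_n)L_f,$$
and $\lambda_m/\lambda_n$ is not a root of unity. So $u$ commutes with $f$ and has infinite order.
\end{proof}

Applying Theorem \ref{t3} to the diagonal, we obtain a counterpart of Ritt's theorem on commuting rational functions.

\begin{corollary}
Let $f,g\in\FF$ be commuting series of order one. Then either they have a common iterate, or they commute with an invertible series of infinite order defined over the integers of a finite extension of $K$. \qed
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Choose in the two systems non-invertible series $f$ and $g$ of order one with non-zero reduction. By Lubin's theorem quoted in the introduction, $f,g\in\FF$. By Theorem \ref{t1}, $L_f=L_g$. By maximality, each system consists of all $h\in x\OO[[x]]$ such that $L_f\circ h=h'(0)L_f$.

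(b) We may assume that $h\neq0$. Apply Theorem \ref{t2} to the multiplications by $p$ in $F$ and $G$ and to the curve $y=h(x)$. We obtain
$$(\log_G\circ h)^r=c\,(\log_F)^t.$$
The zeros of both logarithms are simple. Comparing multiplicities at a torsion point of $F$ where $h'$ does not vanish, we find that $r=t$. Hence $\log_G\circ h$ is a constant multiple of $\log_F$, which means that $h$ is a homomorphism.
\end{proof}

\end{document}
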